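\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\title{Entropy of Isolated Horizons at sharp area resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The microcanonical entropy of an isolated horizon is usually quoted as a series: the Bekenstein-Hawking term, a logarithm with coefficient $-\frac32$, and inverse powers of the area. We study how this statement depends on the precision with which the area is fixed, keeping all spins and the full $SU(2)$ singlet constraint. With $L$ the logarithm of the area, the series is proved up to an error $\exp(-cL^{3/2}/\log L)$, and it holds in area windows of such narrow width. At an exact area eigenvalue it fails. We compute the largest exact-area entropy up to a bounded term and find a further correction, a sum over fundamental solutions of Pell equations. Its expansion runs in the powers $L^2,L^{3/2},L^{4/3},\dots$, with coefficients given by the M\"obius function, and is shared by almost all horizon states. Both results extend to the $U(1)$ counting.
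\end{abstract}

\section{Introduction}

Loop quantum gravity assigns an entropy to an isolated horizon by counting the states of a Chern-Simons theory on a sphere punctured by spin network links \cite{abck,km}. Basu, Kaul and Majumdar \cite{bkm} argued that the $SU(2)$ theory and its properly constrained $U(1)$ reduction give the same asymptotic series,
\begin{equation}
S=S_{BH}-\tfrac32\log S_{BH}+\text{const}+O(S_{BH}^{-1}),\qquad S_{BH}=A/4l_P^2 . \label{old}
\end{equation}
The calculation behind (\ref{old}) keeps only punctures of spin $\frac12$, whose areas are equally spaced. All spins in fact contribute at leading order \cite{dl,gm}, and their area quanta are incommensurate. One must then say how precisely the area is fixed.

For the full spectrum, less is known than (\ref{old}) suggests (see \cite{rev} for a review). Small horizons show a staircase in the entropy \cite{cdf}. Barbero and Villase\~nor \cite{bv} proved that poles of the generating function come arbitrarily close to its abscissa of convergence, so the leading pole does not by itself control the error. The derivations of the coefficient $-\frac32$ in \cite{su2,enpp} stop at $O(1)$ and leave these poles uncontrolled. Cao and Barrau \cite{cb} obtained the leading asymptotics for a fixed smooth window without the projection constraint, and left both the error term and the constraint open. At exact area, Agull\'o {\it et al.} \cite{pell} reduced the counting to Pell equations. Ghosh and Mitra \cite{fine} observed that the spins fall into commensurate classes and that each class should cost a further logarithm, but did not evaluate the total.

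Our {\it notation} is as follows. Areas are measured in units of $4\pi\gamma l_P^2$. The horizon area is $a$, assumed large, and $L=\log a$. A puncture of spin $j$ is labelled by $m=2j+1\ge2$ and carries the area $\lambda_m=\sqrt{m^2-1}$. We write $\|x\|$ for the distance from $x$ to the nearest integer, and $\log_+x=\max(\log x,0)$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We take the usual counting model, with distinguishable punctures, as given.

We first prove that the series (\ref{old}) holds to all orders with all spins included, up to an error
\begin{equation}
\varepsilon(a)=\exp\big(-cL^{3/2}/\log L\big), \label{eps}
\end{equation}
and that it survives in windows of width $\varepsilon(a)^{1/2}$ (Theorem \ref{win}). The main ingredient is a Diophantine bound for the $\lambda_m$ that is uniform in their number.

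We then fix the area exactly (Theorem \ref{exact}). The largest entropy of an eigenvalue in $(a-1,a]$ is found to be
\[
S_{BH}-\tfrac32\log S_{BH}-\Lambda(a)+O(1),
\]
where $\Lambda$ is an explicit finite sum. With $\beta=\pi\gamma$, it has the expansion
\begin{equation}
\Lambda(a)=\frac{L^2}{4\beta}-\frac{L^{3/2}}{3(2\beta)^{1/2}}-\frac{3L^{4/3}}{8(4\beta)^{1/3}}+O(L^{6/5}), \label{three}
\end{equation}
which we obtain to all orders. It follows that the exponent $\frac32$ in (\ref{eps}) cannot be raised beyond $2$. The $U(1)$ counting is treated in the last section.

\section{Review of the singlet counting}

Let $\chi_m(\theta)=\sin m\theta/\sin\theta$. At level $k$, punctures $m_1,\dots,m_p\le k+1$ carry a space whose dimension is given by the Verlinde formula \cite{km},
\[
\frac2{k+2}\sum_{l=1}^{k+1}\sin^2\theta_l\prod_i\chi_{m_i}(\theta_l),\qquad \theta_l=\frac{\pi l}{k+2}.
\]
This sum is a trapezoidal rule, exact for trigonometric polynomials of degree below $2k+4$. Hence, when $\sum(m_i-1)\le2k+1$, it equals the number of $SU(2)$ singlets,
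\begin{equation}
\int_0^\pi\rho(\theta)\prod_i\chi_{m_i}(\theta)\,d\theta,\qquad \rho(\theta)=\frac2\pi\sin^2\theta . \label{sing}
\end{equation}
In the same range a configuration with some $m_i>k+1$ has no singlet, so the cutoff on spins is harmless. Since $m-1<\lambda_m$, formula (\ref{sing}) is exact for all areas up to $a$ whenever $k\ge a/2-1$. This includes the integer nearest to $A/8\pi\gamma l_P^2=a/2$, the level chosen in \cite{bkm}.

Let $D(x)$ be the sum of (\ref{sing}) over all finite sequences $(m_1,\dots,m_p)$ with $\sum\lambda_{m_i}=x$, including the empty one, and put $N(a)=\sum_{x\le a}D(x)$. Define
\[
Z(s,\theta)=\sum_{m\ge2}\chi_m(\theta)e^{-s\lambda_m},
\]
and let $\beta>0$ solve $Z(\beta,0)=1$. The standard choice $\gamma=\beta/\pi\approx0.274$ \cite{gm} gives $S_{BH}=\beta a$. The numbers $w_m=me^{-\beta\lambda_m}$ form a probability distribution. We set
\[
\bar\lambda=\sum_m w_m\lambda_m,\qquad b=\frac1{6\bar\lambda}\sum_m w_m\lambda_m^2 .
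\]
Summing a geometric series gives, as in \cite{su2},
\begin{equation}
G(s)\equiv\sum_xD(x)e^{-sx}=\int_0^\pi\frac{\rho(\theta)\,d\theta}{1-Z(s,\theta)},\qquad {\rm Re}\,s>\beta . \label{G}
\end{equation}
Because $|\chi_m|\le m$, we have for all real $t$ and $\theta$
\begin{equation}
1-{\rm Re}\,Z(\beta+it,\theta)\ge\sum_mw_m\big(1-|\cos t\lambda_m|\big)\ge2\sum_mw_m\|t\lambda_m/\pi\|^2 . \label{key}
\end{equation}
The dangerous poles therefore lie where many of the $t\lambda_m/\pi$ are nearly integers.

\section{Incommensurability of the area quanta}

For a fixed set of square roots, Schmidt's theorem \cite{schmidt} gives the best exponent of simultaneous approximation, but it is ineffective and not uniform in the set. Effective bounds for roots of rationals close to $1$ come from Pad\'e approximation \cite{ben}. Here the number of roots must grow with $t$. We use the classical method of Siegel and Shidlovsky, namely an auxiliary function and a Wronskian. The idea of taking far more unknowns than conditions, which gains a square root, is borrowed from Fischler's work on zeta values \cite{fis}.

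\begin{prop}
Let $n\ge2$, $J=\lfloor n^{3/2}(\log_3n)^{1/2}\rfloor$ and $\delta=(20n)^{-8n}$. If $t$ is real and $1\le|t|\le3^J\delta$, then $\|t\lambda_m\|>\delta$ for some $m$ with $8n\le m<14n$.
\end{prop}

\begin{proof}
Suppose instead that $t\lambda_m=p_m+e_m$ for all these $m$, with $p_m$ an integer and $|e_m|\le\delta$. Since $|t|\ge1$, no $p_m$ is zero.

{\it The auxiliary function.} For $0\le r<n$ let $Q_r(z)=(z+r)^2-1$, so that $Q_r(x)^{1/2}=\lambda_{x+r}$ at integers $x\ge2$. Consider
\[
\Phi=\sum_{r=0}^{n-1}g_r,\qquad g_r=P_r\,Q_r^{2n+1/2},
\]
where the $P_r$ are polynomials of degree less than $n$, with integer coefficients of modulus at most $n^n$. On the disc $|z-10n|\le9n$ these functions are holomorphic, and $|z|\le20n$, $|Q_r|\le(20n)^2$. Hence on this disc
\[
\sum_r|g_r|\le B\equiv n^{n+2}(20n)^{5n}.
\]
Write $\Phi=\sum_\nu\phi_\nu\big((z-10n)/9n\big)^\nu$. The $\phi_\nu$ are real and $|\phi_\nu|\le B$.

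There are $(n^n+1)^{n^2}>3^{J^2}$ choices of the $P_r$ with coefficients in $\{0,\dots,n^n\}$. Divide $[-B,B]$ into $3^J$ equal parts. For two of the choices, each of $\phi_0,\dots,\phi_{J-1}$ falls in the same part. Their difference gives polynomials $P_r$, not all zero, with $|\phi_\nu|\le2B\,3^{-J}$ for $\nu<J$. Summing the Taylor series,
\begin{equation}
|\Phi(z)|\le5B\,3^{-J}\qquad\text{for }|z-10n|\le3n . \label{small}
\end{equation}

{\it Vanishing of some integers.} We have $g_r^{(l)}=S_{rl}\,Q_r^{2n-l+1/2}$, where $S_{r0}=P_r$ and
\[
S_{r,l+1}=S_{rl}'\,Q_r+(4n-2l+1)(z+r)S_{rl}.
\]
So for $0\le l\le2n$ we may write $g_r^{(l)}=A_{rl}\,Q_r^{1/2}$, where $A_{rl}$ is an integer polynomial of degree less than $5n$.

Let $x$ be an integer with $8n\le x<13n$. Cauchy's inequality on the unit circle about $x$ gives
\[
|\Phi^{(l)}(x)|\le5\,(2n)!\,B\,3^{-J},\qquad \sum_r|A_{rl}(x)|\le(2n)!\,B .
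\]
Moreover $(2n)!\,B\le n^2\,2000^{-n}\delta^{-1}\le(10\delta)^{-1}$. The integer
\begin{equation}
\sum_rA_{rl}(x)\,p_{x+r}=t\,\Phi^{(l)}(x)-\sum_rA_{rl}(x)\,e_{x+r} \label{int}
\end{equation}
therefore has modulus at most $(5|t|3^{-J}+\delta)/(10\delta)\le\frac35$, and is zero.

{\it Counting zeros.} Discard those $g_r$ that vanish identically, leaving $n'\le n$ functions. These are linearly independent. Indeed, if $r$ is the least index in a linear relation, then $g_r$ has a branch point at $z=1-r$, where the other terms are holomorphic. Their Wronskian is therefore $W=W_0\prod_rQ_r^{1/2}$, where $W_0=\det(A_{rl})_{l<n'}$ is a nonzero polynomial of degree less than $5n^2$.

The vanishing of (\ref{int}) for $l\le2n$ says that $\sum_r(p_{x+r}/\lambda_{x+r})\,g_r$ has a zero of order at least $2n+1$ at $x$. Its coefficients are nonzero, so we may substitute it for one of the $g_r$, which changes $W$ only by a nonzero factor. Hence $W_0$ vanishes at $x$ to order at least $2n+1-(n'-1)>n$. There are $5n$ values of $x$, so $W_0$ has more than $5n^2$ zeros. This is a contradiction.
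\end{proof}

For large $T$, take the least $n$ with $3^J\delta\ge T$. Then
\[
n\le C(\log T)^{2/3}(\log\log T)^{-1/3}.
\]
Apply the Proposition to $t/\pi$. By (\ref{key}), $|1-Z(\beta+it,\theta)|\ge2e^{-14\beta n}\delta^2$ for $\pi\le|t|\le T$. Since $\partial_sZ$ is bounded on ${\rm Re}\,s\ge\beta/2$, we obtain a pole-free region, uniformly in $\theta$:
\begin{equation}
\begin{gathered}
|1-Z(\sigma+it,\theta)|\ge\eta\quad\text{for }|\sigma-\beta|\le\eta,\ \ \pi\le|t|\le T,\\
\eta=\exp\big(-C(\log T\,\log\log T)^{2/3}\big).
\end{gathered}\label{free}
\end{equation}

\section{The counting in an area window}

Near $(s,\theta)=(\beta,0)$ we have $Z=1-\bar\lambda(s-\beta)-\bar\lambda b\,\theta^2+\cdots$. The equation $Z=1$ thus has a unique local solution $s(\theta)=\beta-b\theta^2+\cdots$, which is analytic in $\theta^2$ and real for real $\theta$. The residue of $1/(1-Z)$ there is
\[
\omega(\theta)=-1/\partial_sZ(s(\theta),\theta),\qquad \omega(0)=1/\bar\lambda .
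\]
Fix a sufficiently small $\theta_0>0$ and define
\begin{equation}
N_0(x)=\int_0^{\theta_0}\rho(\theta)\,\omega(\theta)\,\frac{e^{s(\theta)x}-1}{s(\theta)}\,d\theta\qquad(x\ge0), \label{N0}
\end{equation}
with $N_0(x)=0$ for $x<0$.

\begin{theorem}\label{win}
For a suitable $c>0$ in (\ref{eps}), $N(a)=N_0(a)\,[1+O(\varepsilon(a))]$. There are real numbers $d_j$ such that, uniformly in $K\ge1$,
\begin{equation}
N(a)=\frac{e^{\beta a}}{a^{3/2}}\Big[\sum_{j<K}\frac{d_j}{a^j}+O\big((CK/a)^K+\varepsilon(a)\big)\Big],\qquad d_0=\frac1{2\sqrt\pi\,\beta\bar\lambda\,b^{3/2}} . \label{series}
\end{equation}
Uniformly for $\varepsilon(a)^{1/2}\le\Delta\le1$,
\begin{equation}
N(a)-N(a-\Delta)=\big[N_0(a)-N_0(a-\Delta)\big]\big[1+O(\varepsilon(a)^{1/2})\big]. \label{window}
\end{equation}
\end{theorem}

In particular the entropy of such a window is
\[
S_{BH}-\tfrac32\log a+\log\big[d_0(1-e^{-\beta\Delta})\big]+O(1/a),
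\]
and all further inverse powers can be read off from (\ref{N0}). The passage from a pole-free region to an error term is standard in renewal theory; see for instance \cite{boyer}.

\begin{proof}
{\it Continuation.} The Laplace transform of $N-N_0$ is $H(s)/s$, where
\[
H(s)=G(s)-\int_0^{\theta_0}\frac{\rho(\theta)\,\omega(\theta)}{s-s(\theta)}\,d\theta .
\]
Near $(\beta,0)$ the subtraction removes the pole of the integrand in (\ref{G}), leaving a bounded holomorphic function.

There is no other solution of $Z(\beta+it,\theta)=1$ with $0\le\theta\le\pi$. Indeed, (\ref{key}) and the irrationality of $\lambda_3/\lambda_2$ force $t=0$, and then $\chi_2(\theta)=2$ forces $\theta=0$. By compactness, $H$ is holomorphic and bounded on a fixed neighbourhood of the segment $\{\beta+it:|t|\le\pi\}$.

Now take $T=\exp(c_0L^{3/2}/\log L)$, with $c_0$ so small that $\eta\ge a^{-1/2}$ in (\ref{free}). Then $H$ is holomorphic and $O(\sqrt a)$ on the rectangle $|\sigma-\beta|\le a^{-1/2}$, $|t|\le T$. On the line $\sigma=\beta+1/a$ we have $|1-Z|\ge1-Z(\sigma,0)\ge c/a$, so $H=O(a)$ there.

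{\it Smoothing.} Let $\xi$ be a centred Gaussian variable of variance $1/T$. For $|x-a|\le1$,
\[
\E\,(N-N_0)(x-\xi)=\frac1{2\pi i}\int_{\sigma=\beta+1/a}H(s)\,e^{sx+s^2/2T}\,\frac{ds}s .
\]
Move the part $|t|\le T$ of the contour to $\sigma=\beta-a^{-1/2}$. The moved part contributes $O(e^{\beta a-\sqrt a}\sqrt a\log T)$. The horizontal segments and the tails contribute $O(ae^{\beta a-T/2})$. The total is $O(e^{\beta a-\sqrt a/2})$.

{\it Removing the smoothing.} Put $u=T^{-1/4}$. Then $\Prob(|\xi|>u)\le2e^{-\sqrt T/2}$, and $\sqrt T\ge a^2$ for large $a$. The function $N$ is nondecreasing and $N(x)\le G(2\beta)e^{2\beta x}$. By the Cauchy-Schwarz inequality the event $|\xi|>u$ contributes $O(1)$ to the averages below, so
\[
\E\,N(a-u-\xi)-O(1)\le N(a)\le\E\,N(a+u-\xi)+O(1).
\]
Since $0\le N_0'(x)\le Ce^{\beta x}$, we also have $\E\,N_0(a\pm u-\xi)=N_0(a)+O(ue^{\beta a})$. Therefore
\begin{equation}
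N(a)=N_0(a)+O(e^{\beta a}T^{-1/4}). \label{abs}
\end{equation}

{\it The series.} Substitute $v=\beta-s(\theta)$ in (\ref{N0}). This gives
\[
N_0(a)=e^{\beta a}\int_0^{v_0}v^{1/2}f(v)\,e^{-av}\,dv+O(1),
\]
with $f(v)=\sum f_jv^j$ holomorphic on $|v|\le2v_0$ if $\theta_0$ is small.

The Taylor remainder of $f$ after $K$ terms is at most $C^Kv^K$ on $[0,v_0]$. The sum of the first $K$ terms is at most $C^Kv^K$ in modulus on $[v_0,\infty)$. Hence the integral equals $\sum_{j<K}f_j\,\Gamma(j+\frac32)\,a^{-j-3/2}$, with error at most $C^K\Gamma(K+\frac32)\,a^{-K-3/2}$. The leading coefficient follows from
\[
\frac2{\pi\beta\bar\lambda}\int_0^\infty\theta^2e^{-ab\theta^2}d\theta=d_0\,a^{-3/2}.
\]
The same argument gives $N_0'(a)=\beta d_0e^{\beta a}a^{-3/2}[1+O(1/a)]$. As $a^{3/2}T^{-1/4}\le T^{-1/8}$ for large $a$, all the assertions now follow from (\ref{abs}) with $c=c_0/8$.
\end{proof}

\section{The counting at exact area}

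We recall the arithmetic used in \cite{pell}. For an integer $y\ge2$ write $y^2-1=dv^2$ with $d$ squarefree. Call $y$ {\it fundamental} if $(y,v)$ is the least positive solution of this Pell equation, and let $\cal F$ be the set of such $y$. The first integers outside $\cal F$ are $7,17,26,31,49$.

Every positive solution is a power of the least one. So each $m\ge2$ satisfies $m+\lambda_m=(y+\lambda_y)^n$ for exactly one $y\in\cal F$ and one $n\ge1$. In terms of Chebyshev polynomials,
\begin{equation}
m=T_n(y),\qquad \lambda_m=U_{n-1}(y)\,\lambda_y . \label{cheb}
\end{equation}
The $\lambda_y$ with $y\in\cal F$ are linearly independent over the rationals, being multiples of square roots of distinct squarefree integers \cite{bes}. Define
\begin{equation}
\Lambda(a)=\frac12\sum_{y\in{\cal F},\ y\ge3}\log_+\frac{2\pi a\,w_y}{\bar\lambda}. \label{Lam}
\end{equation}

\begin{theorem}\label{exact}
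Let $D_*(a)$ be the largest value of $D(x)$ for $a-1<x\le a$.

(i) $\log D_*(a)=S_{BH}-\frac32\log S_{BH}-\Lambda(a)+O(1)$.

(ii) All but a fraction $O(1/a)$ of the states with area in $(a-1,a]$ belong to eigenvalues $x$ with $\log D(x)=S_{BH}-\Lambda(a)+O(L)$.

(iii) For each fixed $K\ge1$, with $\mu$ the M\"obius function,
\begin{equation}
\Lambda(a)=\sum_{n=1}^K\frac{n\,\mu(n)}{2(n+1)}\,\frac{L^{1+1/n}}{(2^{n-1}\beta)^{1/n}}+O_K\big(L^{1+1/(K+1)}\big). \label{mob}
\end{equation}
\end{theorem}

Taking $K=4$ gives (\ref{three}). The term $n=1$ is what one would find if all the quanta were rationally independent. The others correct for the coincidences (\ref{cheb}).

\begin{proof}
{\it Independent occupation numbers.} Let $\nu_m$ be independent Poisson processes in a time $\tau$, with rates $w_m$, and put $X=\sum\nu_m\lambda_m$. For a configuration $\nu$ with $p$ punctures,
\[
\int_0^\infty\Prob_\tau(\nu)\,d\tau=p!\prod_m\frac{w_m^{\nu_m}}{\nu_m!}.
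\]
Consequently
\begin{equation}
D(x)=e^{\beta x}\int_0^\infty\E_\tau\big[\Pi(\nu)\,{\bf 1}_{X=x}\big]\,d\tau,\qquad
\Pi(\nu)=\int_0^\pi\rho\prod_m\Big(\frac{\chi_m}m\Big)^{\nu_m}d\theta . \label{pois}
\end{equation}
Here $\Pi\in[0,1]$ is the fraction of singlets in the tensor product.

Put $\tau_0=a/\bar\lambda$ and $I=[\tau_0-a/L,\tau_0+a/L]$. Call $\nu$ {\it regular} if
\[
\nu_2\ge\tau_0w_2/4,\qquad \nu_m=0\ \text{ for }m>L^3,\qquad \sum_m\nu_m\lambda_m^2\le C_1a,
\]
where $C_1=24b+1$. We claim that
\begin{equation}
\int_{\tau\notin I}\Prob_\tau(a-1<X\le a)\,d\tau+\sup_{\tau\in I}\Prob_\tau(\nu\text{ not regular})=O(e^{-\beta L^3/2}). \label{rare}
\end{equation}
For $|u|\le\beta/2$ we have $\log\E_\tau e^{uX}\le\tau(\bar\lambda u+Cu^2)$. Chernoff's bound with $u=\pm c/L$ shows that the integrand is at most $C\exp(-c|\tau-\tau_0|/L)$, which handles the first term.

For $\tau\in I$, the first regularity condition fails with probability at most $e^{-ca}$, and the second with probability at most $\tau\sum_{m>L^3}w_m$. For the third, use
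\[
\log\E_\tau\exp\Big(L^{-6}\sum_{m\le L^3}\nu_m\lambda_m^2\Big)\le2\tau L^{-6}\sum_mw_m\lambda_m^2\le24ba\,L^{-6}.
\]
The truncated sum thus exceeds $C_1a$ with probability at most $e^{-a/L^6}$. This proves (\ref{rare}). Since $\Lambda=O(L^2)$, such errors are negligible below.

{\it The singlet fraction.} For regular $\nu$,
\begin{equation}
\Pi(\nu)\le Ca^{-3/2},\qquad\text{and}\quad\Pi(\nu)\ge ca^{-3/2}\ \text{ if }\sum_m(m-1)\nu_m\text{ is even}. \label{Pi}
\end{equation}
The upper bound holds because the product in (\ref{pois}) has modulus at most $|\cos\theta|^{\nu_2}$. In the even case the integrand is symmetric about $\pi/2$. On $[L^{-3},\pi/2]$ it is $O(e^{-ca/L^6})$. On $[0,L^{-3}]$ each factor that occurs satisfies $\chi_m/m\ge1-\lambda_m^2\theta^2/2>0$. So the product is positive there, and is at least $\frac12$ for $\theta\le(C_1a)^{-1/2}$. This gives the lower bound.

{\it The classes.} By (\ref{cheb}), $X=\sum_{y\in\cal F}q_y\lambda_y$, where
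\[
q_y=\nu_y+R_y,\qquad R_y=\sum_{n\ge2}U_{n-1}(y)\,\nu_{T_n(y)} .
\]
The $q_y$ are independent, and the value of $X$ determines all of them. The Chebyshev recurrences give $T_n(y)-1\equiv(y-1)U_{n-1}(y)$ modulo $2$, so
\begin{equation}
\sum_m(m-1)\nu_m\equiv\sum_y(y-1)q_y\pmod2 . \label{par}
\end{equation}
Put $M_y=\tau_0w_y$. For $n\ge2$ we have $U_{n-1}(y)\le T_n(y)$ and $T_n(y)\ge2y^2-1$. Hence, for $\tau\le2\tau_0$,
\begin{equation}
\E_\tau R_y\le{\rm Var}_\tau R_y\le\tau\sum_{m\ge2y^2-1}m^2w_m\le CM_y\,e^{-y}. \label{var}
\end{equation}

Call $y$ {\it populated} if $M_y\ge C_2$, where $C_2$ is a large fixed constant. There are $O(L)$ populated classes. As $w_y\asymp ye^{-\beta y}$, each interval $[u,2u]$ contains $O(1)$ of the $M_y$. Therefore
\begin{equation}
\sum_{\rm pop.}M_y^{-1}+\sum_{\rm unpop.}M_y^{1/2}=O(1),\qquad
\prod_{{\rm pop.},\,y\ge3}(2\pi M_y)^{-1/2}\asymp e^{-\Lambda}. \label{sums}
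\end{equation}
We also use Stirling's formula, in the following form: for $M\ge2$ and integers $j$ with $|j-M|\le M/2$,
\begin{equation}
\log\frac{e^{-M}M^j}{j!}=-\frac12\log(2\pi M)+O\Big(\frac{1+(j-M)^2}M\Big). \label{stir}
\end{equation}

{\it Upper bound in (i).} Let $\tau\in I$ and let $y$ be populated. Condition on $R_y$, and note that a Poisson law of mean $M$ is largest at $\lfloor M\rfloor$. Then (\ref{stir}) gives
\[
\max_q\Prob_\tau(q_y=q)\le(2\pi M_y)^{-1/2}\exp\big(O(M_y^{-1}+L^{-1})\big).
\]
By (\ref{sums}), the product of these bounds over populated $y\ge3$ is $O(e^{-\Lambda})$.

The remaining process $q_2$ is nondecreasing and leaves each value at rate at least $w_2$. Hence $\int_0^\infty\Prob_\tau(q_2=q)\,d\tau\le1/w_2$ for every $q$. Together with (\ref{pois})--(\ref{Pi}), this gives $D(x)\le Ce^{\beta a}a^{-3/2}e^{-\Lambda}$ for all $x\in(a-1,a]$.

{\it Lower bound in (i).} Start with $q_y^*=\lfloor\E_{\tau_0}q_y\rfloor$ for populated $y$, and $q_y^*=0$ otherwise. Since $\E_{\tau_0}X=a$, the area $x^*=\sum q_y^*\lambda_y$ is $a+O(L^2)$. If necessary, raise $q_2^*$ by one to make $\sum(y-1)q_y^*$ even. Then add an integer multiple of $(2,-1)$ to $(q_2^*,q_3^*)$. Each step preserves the parity and moves $x^*$ by $2\sqrt3-2\sqrt2<1$, so $O(L^2)$ steps bring $x^*$ into $(a-1,a]$.

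Let $\tau_0\le\tau\le\tau_0+\sqrt a$. For populated $y$ put $M=\tau w_y$ and $h_y=q_y^*-\E_\tau q_y$. Then $|h_y|\le1+C\sqrt a\,w_y$; the adjustments at $y=2,3$ are absorbed in this bound. In particular $|h_y|\le M/4$. The event $q_y=q_y^*$ means that $\nu_y=j$, where
\[
j-M=h_y-(R_y-\E_\tau R_y).
\]
By (\ref{var}) and Chebyshev's inequality, $|R_y-\E_\tau R_y|\le M/4$ with probability at least $1-C/M\ge\frac12$. Conditionally on this event, apply (\ref{stir}) and Jensen's inequality. The result is
\begin{align*}
\Prob_\tau(q_y=q_y^*)&\ge(2\pi M)^{-1/2}\exp\Big(-C\,\frac{1+h_y^2+{\rm Var}_\tau R_y}M\Big)\\
&\ge(2\pi M_y)^{-1/2}\exp\big(-C(M_y^{-1}+w_y+e^{-y}+a^{-1/2})\big).
\end{align*}
The exponents have a bounded sum over the populated classes. By (\ref{var}) and (\ref{sums}), the unpopulated classes are all empty with probability at least $c$. Including the factor $M_2^{-1/2}\asymp a^{-1/2}$, we find
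\[
\Prob_\tau(X=x^*)\ge c\,a^{-1/2}e^{-\Lambda}.
\]
By (\ref{par}), every configuration with $X=x^*$ has even parity. We integrate (\ref{pois}) over our interval of length $\sqrt a$ and use (\ref{rare}) and (\ref{Pi}). This gives $D(x^*)\ge ce^{\beta a}a^{-3/2}e^{-\Lambda}$, and (i) is proved.

{\it Proof of (ii).} For $\tau\le2\tau_0$, (\ref{var}) gives ${\rm Var}_\tau q_y\le CM_y$. We apply the Cauchy-Schwarz inequality with the weight $1+(q-\E_\tau q_y)^2/M_y$ for populated $y$, and with the weight $q^2$ on $q\ge1$ otherwise:
\[
\sum_q\Prob_\tau(q_y=q)^{1/2}\le\begin{cases}CM_y^{1/4},&y\text{ populated},\\ 1+CM_y^{1/2},&y\text{ unpopulated}.\end{cases}
\]
Taking the product over $y$,
\begin{equation}
\sum_x\Prob_\tau(X=x)^{1/2}\le e^{\Lambda/2+O(L)}. \label{half}
\end{equation}
The total jump rate is $1$, so $\Prob_\tau(X=x)\le e\,\Prob_{\lceil\tau\rceil}(X=x)$. The integral over $I$ in (\ref{pois}) is thus bounded by a sum over $O(a)$ integer times. Using $\min(Y,u)\le\sqrt{Yu}$, (\ref{rare}) and (\ref{half}), we get for any $Y>0$
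\[
\sum_{a-1<x\le a}\min\big(Y,D(x)\big)\le Y^{1/2}e^{\beta a/2+\Lambda/2+O(L)}+O(e^{\beta a-\beta L^3/2}).
\]
Take $Y=e^{\beta a-\Lambda-C_3L}$ with $C_3$ large. Then the eigenvalues with $D(x)\le Y$ carry $O(e^{\beta a}a^{-3})$ states. By Theorem \ref{win} the whole window carries $\asymp e^{\beta a}a^{-3/2}$ states. Together with the upper bound in (i), this proves (ii).

{\it Proof of (iii).} Write $(u)_+=\max(u,0)$. Since $\log w_y=-\beta y+\log y+O(1)$,
\[
\Lambda=\frac12\sum_{y\in\cal F}(L-\beta y)_++O(L\log L).
\]
The uniqueness in (\ref{cheb}) and the identity $T_n\circ T_l=T_{nl}$ allow M\"obius inversion:
\[
\sum_{y\in\cal F}(L-\beta y)_+=\sum_{n\ge1}\mu(n)\sum_{x=2}^\infty\big(L-\beta T_n(x)\big)_+ .
\]
For fixed $n$, $T_n(x)=2^{n-1}x^n+O_n(x^{n-2})$. Comparison with an integral shows that the inner sum is
\[
\frac n{n+1}\,L\Big(\frac L{2^{n-1}\beta}\Big)^{1/n}+O_n(L).
\]
For every $n$ we have $T_n(x)\ge x^n$. So the inner sum is at most $L(L/\beta)^{1/n}$, and it vanishes once $2^n>L/\beta$. The terms with $n>K$ therefore total $O_K(L^{1+1/(K+1)})$, which gives (\ref{mob}).
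\end{proof}

By (i) and Theorem \ref{win}, the largest jump of $N$ in $(a-1,a]$ has size $\asymp e^{-\Lambda(a)}N(a)$. No continuous function can therefore approximate $N$ throughout this interval with relative error $o(e^{-\Lambda})$. Likewise, a window of width $o(e^{-\Lambda})$ around the maximizing eigenvalue contains far more states than the smooth count in (\ref{window}) predicts.

\section{The $U(1)$ counting}

Suppose that only the total spin projection is required to vanish, as in \cite{gm}. The count is then (\ref{sing}) with $\rho=1/\pi$. The proofs above use only that the counts are nonnegative, that $\rho$ is positive on $(0,\pi)$, bounded and symmetric about $\pi/2$, and the expansion of $\rho$ at $\theta=0$.

Losing the factor $\theta^2$ has two effects. The factor $v^{1/2}$ in the proof of Theorem \ref{win} becomes $v^{-1/2}$, and $a^{-3/2}$ in (\ref{Pi}) becomes $a^{-1/2}$. Both theorems therefore hold with the logarithmic coefficient $-\frac12$ in place of $-\frac32$, and with
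\[
d_0=\frac1{2\sqrt\pi\,\beta\bar\lambda\,b^{1/2}}.
\]
The constant $\beta$, the form of the error (\ref{eps}) and the function $\Lambda$ are unchanged.

Now impose the transverse constraint of \cite{bkm}, which requires the other two components of the total spin to vanish as well. The surviving states are the singlets. Their number is the multiplicity of weight $0$ minus that of weight $1$, which replaces $1/\pi$ by $(1-\cos2\theta)/\pi=\frac2\pi\sin^2\theta$. Theorems \ref{win} and \ref{exact} then apply as stated. Even at exact area, the constraint lowers the largest entropy by $\log S_{BH}+O(1)$.

In summary, the series (\ref{old}) describes windows at least as wide as $\exp(-cL^{3/2}/\log L)$. It fails for some windows as narrow as $o(e^{-\Lambda})$, where $\Lambda\sim L^2/4\beta$, and at exact area the series (\ref{mob}) dominates the logarithmic term. We have not determined where between these two widths the transition lies. We expect it to be near the smaller one, but the method of Section 3 stops at the exponent $\frac32$. The constants in that section are also poor, so (\ref{eps}) is an asymptotic statement and not a numerical estimate for astrophysical horizons.

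\end{document}
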